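\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\gen}{gen}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Embeddability of arrangements of pseudocircles \\ and graphs via the intersection form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Colin de Verdi\`ere, Medina, Rold\'an-Pensado, and Salazar showed that the subarrangements of size at most $4g+5$ decide whether an arrangement of graphs embeds in the orientable surface of genus~$g$, that $4g+4$ suffices for arrangements of pseudocircles, and that neither number can be lowered. We give a short proof of these results, by linear algebra with intersection numbers of closed walks. Ortner's theorem for the sphere, which the original proof of the second bound takes as an input, is obtained along the way from a single change of sign. As a by-product, the bound $4g+4$ extends from pseudocircles to all families of pairwise intersecting connected graphs.
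\end{abstract}

\section{Introduction}\label{sec:intro}

Ortner~\cite{ortner} discovered that if an arrangement of pseudocircles cannot be embedded in the sphere, then at most four of its pseudocircles are already responsible. His question about higher genus was settled by Colin de Verdi\`ere, Medina, Rold\'an-Pensado, and Salazar~\cite{cmrs}, in the wider setting of arrangements of graphs. The purpose of this note is to give one short argument for the theorems of both papers.

We use the terminology of~\cite{cmrs}, and refer to~\cite{mt} for background. Surfaces are oriented, and $S_g$ is the closed surface of genus~$g$. Graphs are finite and may have loops and multiple edges.

\medskip
\noindent{\bf Remark.} {\em Each graph comes with a rotation system, that is, a cyclic order of the half-edges at every vertex. Subgraphs inherit these orders, and embeddings are required to realize them.}
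\medskip

An \emph{arrangement of graphs} is a collection $\GG=(G_0,\ldots,G_n)$ of connected subgraphs of one graph, each of which shares a vertex with~$G_0$. Its \emph{size} is $n+1$, and its \emph{subarrangements} are the subcollections that include~$G_0$. We say that a collection \emph{embeds} in a surface if the union of its members does. The main theorem of~\cite{cmrs} reads as follows.

\begin{theorem}\label{thm:graphs}
For every $g\ge0$, an arrangement of graphs embeds in~$S_g$ if and only if each of its subarrangements with at most $4g+5$ members does. The number $4g+5$ cannot be lowered.
\end{theorem}

Call an arrangement \emph{intersecting} if every two of its members share a vertex. The basic example is an \emph{arrangement of pseudocircles}: the members are cycles, and every two of them have exactly two common points, both crossings. In an intersecting arrangement any member can serve as~$G_0$. So here, as in~\cite{ortner}, one considers all nonempty subcollections, which we call \emph{subfamilies}.

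\begin{theorem}\label{thm:intersecting}
For every $g\ge0$, an intersecting arrangement embeds in~$S_g$ if and only if each of its subfamilies with at most $4g+4$ members does. The number $4g+4$ cannot be lowered, even for arrangements of pseudocircles.
\end{theorem}

For pseudocircles this is \cite[Theorem~3]{cmrs}, and its case $g=0$ is Ortner's theorem. The extension to all intersecting arrangements appears to be new.

The proof in~\cite{cmrs} builds a subgraph with a single face, one handle at a time. It alternates between two lemmas, one that finds a non-separating piece inside a face and one that joins two boundary walks of a face. For pseudocircles it starts from Ortner's theorem, which is proved in~\cite{ortner} by a reduction to five curves and a long case analysis. We keep three ideas from these papers: adding four graphs at a time, the reduction to five members, and the telescoping sum in the proof of \cite[Lemma~7]{cmrs}, whose authors relate that lemma to Thomassen's 3-path condition~\cite{thomassen}. We use none of their results. An orthogonal projection replaces the work with faces and boundary walks, and skew-symmetry replaces the case analysis.

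Our one tool is the classical description of the genus as a rank. For a connected graph~$G$, let $\gen(G)$ be the least $g$ such that $G$ embeds in~$S_g$. We identify a walk with the formal sum of the oriented edges that it traverses, so that concatenation is addition and reversal is negation. The closed walks then span the \emph{cycle space} $Z(G)=H_1(G;\Q)$. Given an embedding of~$G$, write $x\cdot y$ for the algebraic intersection number of $x,y\in Z(G)$. This is a skew-symmetric bilinear form. It can be computed in a thin neighbourhood of~$G$, so it depends only on the rotation system, and the form of a subgraph is the restriction of the form of~$G$. We have
\begin{equation}\label{eq:rank}
2\gen(G)=\text{the rank of the intersection form on $Z(G)$.}
\end{equation}
Indeed, for $h=\gen(G)$ the embedding of $G$ in $S_h$ is cellular~\cite{mt}, so $Z(G)$ maps onto $H_1(S_h;\Q)\cong\Q^{2h}$, where the intersection form is nondegenerate \cite[Section~6.1]{fm}. For earlier uses of such ranks in embedding problems, see Mohar~\cite{mohar} and Fulek and Kyn\v{c}l~\cite{fk}.

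For an arrangement $\GG$, we write $\gen(\GG)$ and $Z(\GG)$ for the genus and the cycle space of its union. Both upper bounds come from the next statement.

\begin{proposition}\label{prop:main}
Let $\GG$ be an arrangement of graphs.
\begin{enumerate}
\item[\rm(a)] If $\HH$ is a subarrangement with $\gen(\HH)<\gen(\GG)$, then the genus of $\HH$ can be increased by adding at most four members of~$\GG$.
\item[\rm(b)] If $\GG$ is intersecting and $\gen(\GG)>0$, then some subfamily of size at most four has positive genus.
\end{enumerate}
\end{proposition}

Section~\ref{sec:prop} proves the proposition. Section~\ref{sec:theorems} deduces the upper bounds and gives extremal examples for every~$g$. Part~(b) is not needed for Theorem~\ref{thm:graphs}.

\section{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

Fix a vertex $r_0$ of~$G_0$. For indices $i,j\in\{0,\ldots,n\}$, possibly equal, an \emph{$(i,j)$-triangle} is a closed walk that goes
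\begin{itemize}
\item from $r_0$ to a vertex of $G_i$, inside $G_0\cup G_i$;
\item then to a vertex of $G_j$, inside $G_i\cup G_j$;
\item then back to $r_0$, inside $G_j\cup G_0$.
\end{itemize}
In particular, a triangle uses at most two members besides~$G_0$. We need two lemmas, the second one only for part~(b).

\begin{lemma}\label{lem:span}
The triangles span $Z(\GG)$.
\end{lemma}

\begin{lemma}\label{lem:five}
Let $(G_0,\ldots,G_4)$ be an intersecting arrangement in which every subfamily of size four has genus zero. Then $x\cdot y=0$ for every $(1,2)$-triangle $x$ and every $(3,4)$-triangle~$y$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}, assuming Lemmas~\ref{lem:span} and~\ref{lem:five}]
(a) Let $h=\gen(\HH)$. By~\eqref{eq:rank}, the form is nondegenerate on some $2h$-dimensional subspace $U$ of $Z(\HH)$. Hence $Z(\GG)=U\oplus U^\perp$; let $x'$ denote the component of $x$ in~$U^\perp$. The rank on $Z(\GG)$ exceeds $2h$, so the form does not vanish identically on~$U^\perp$. By Lemma~\ref{lem:span}, there are therefore triangles $x,y$ with $x'\cdot y'\ne0$. Since $x'\cdot x'=y'\cdot y'=0$, the form has rank two on $\langle x',y'\rangle$, and so it has rank $2h+2$ on
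\[
U+\langle x,y\rangle=U\oplus\langle x',y'\rangle .
\]
Add to $\HH$ the at most four members other than $G_0$ used by $x$ and~$y$. The new cycle space contains $U+\langle x,y\rangle$, so by~\eqref{eq:rank} the new genus is at least $h+1$.

(b) By~\eqref{eq:rank} and Lemma~\ref{lem:span}, some $(i,j)$-triangle and some $(p,q)$-triangle have nonzero intersection number. Thus $G_0,G_i,G_j,G_p,G_q$ form a subfamily of positive genus. If two of these five indices coincide, we are done. Otherwise, by Lemma~\ref{lem:five}, some four of the five members have positive genus.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Take a closed walk with successive edges $e_1,\ldots,e_m$, indexed modulo~$m$. For each $t$, choose a member $G_{i_t}$ containing~$e_t$, and a walk $P_t$ from $r_0$ to the head of $e_t$ in the connected graph $G_0\cup G_{i_t}$. Then $P_{t-1}+e_t-P_t$ is an $(i_{t-1},i_t)$-triangle, and these $m$ triangles add up to $e_1+\cdots+e_m$.
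\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:five}]
By definition, there are vertices $r_a\in G_a$ such that $x=P_{01}+P_{12}+P_{20}$ and $y=P_{03}+P_{34}+P_{40}$, where $P_{ab}$ is a walk from $r_a$ to $r_b$ in $G_a\cup G_b$. Choose such a walk for each of the four remaining pairs $\{a,b\}$ as well; this is possible because $G_a\cup G_b$ is connected. Put $P_{ba}=-P_{ab}$ and $T_{abc}=P_{ab}+P_{bc}+P_{ca}$. For an ordering $(a,b,c,d,e)$ of $\{0,\ldots,4\}$, define
\[
f(a,b,c,d,e)=T_{abc}\cdot T_{cde}.
\]
Cancelling opposite walks shows that $T_{cde}=T_{dea}+T_{acd}+T_{aec}$. Moreover, $T_{abc}\cdot T_{acd}$ and $T_{abc}\cdot T_{aec}$ vanish by~\eqref{eq:rank}, since each involves only four members. Therefore
\[
f(a,b,c,d,e)=T_{abc}\cdot T_{dea}=-\,T_{dea}\cdot T_{abc}=-f(d,e,a,b,c).
\]
Five such cyclic shifts restore the ordering and change the sign five times. Hence $f=0$, and in particular $x\cdot y=f(1,2,0,3,4)=0$.
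\end{proof}

\section{Proof of Theorems~\ref{thm:graphs} and~\ref{thm:intersecting}}\label{sec:theorems}

\subsection{Upper bounds}

An embedding of $\GG$ restricts to every subcollection. Conversely, suppose that $\GG$ does not embed in $S_g$, that is, $\gen(\GG)>g$.

Start from the subarrangement $(G_0)$, and apply Proposition~\ref{prop:main}(a) as long as the genus is at most~$g$. This takes at most $g+1$ steps. It ends with a subarrangement of size at most $1+4(g+1)=4g+5$ that does not embed in~$S_g$.

If $\GG$ is intersecting, start instead from the subfamily given by Proposition~\ref{prop:main}(b), after renumbering so that $G_0$ is one of its members. Now at most $g$ steps are needed, and the final size is at most $4g+4$.

\subsection{Tightness of the bounds}\label{sec:tight}

Like the genus two examples pictured in~\cite{cmrs}, ours are drawn in a polygon. Let $k=g+1$, and let $u_1,\ldots,u_{4k}$ be equally spaced unit vectors in the plane, in cyclic order, so that $u_{i+2k}=-u_i$. Take the regular $4k$-gon whose sides have midpoints $3u_1,\ldots,3u_{4k}$, and glue opposite sides by translations. The result is~$S_k$. The sides become non-separating simple closed curves $\sigma_1,\ldots,\sigma_{2k}$, which form a basis of $H_1(S_k;\Q)$. For a connected graph $G$ embedded in this surface, with the induced rotation system, we note two facts.
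\begin{enumerate}
\item[(i)] If $G$ misses some $\sigma_i$, then $G$ embeds in~$S_g$: cut along $\sigma_i$ and cap the two holes.
\item[(ii)] Suppose that for each $i$ some closed walk of $G$ crosses $\sigma_i$ exactly once and misses the other~$\sigma_j$. Up to signs, these walks form the basis of $H_1(S_k;\Q)$ dual to the~$\sigma_i$. So $\gen(G)=k$ by~\eqref{eq:rank}, and $G$ does not embed in~$S_g$.
\end{enumerate}

For Theorem~\ref{thm:graphs}, let $G_0$ be a single vertex at the origin, and for $1\le i\le 4k$ let $G_i$ be the straight edge from the origin to~$3u_i$. This arrangement has size $4g+5$. Each pair of opposite edges forms a closed walk, so (ii) applies. If an edge is omitted, the opposite edge becomes pendant; after shortening it, (i) applies. Thus the arrangement does not embed in $S_g$, but all its proper subarrangements do.

For Theorem~\ref{thm:intersecting}, fix $\rho$ with $\cos(\pi/(4k))<\rho<1$, and let $C_i$ be the circle of radius $\rho$ centred at~$u_i$, for $1\le i\le4k$. Opposite circles are disjoint, and any other two cross exactly twice. No three have a common point, since only the origin is equidistant from three of the centres. For $1\le i\le 2k$, the radial segments from $\pm(1+\rho)u_i$ to $\pm3u_i$ join up into an arc from $C_i$ to $C_{i+2k}$ that crosses $\sigma_i$ once. These arcs are pairwise disjoint, and their interiors avoid all the circles. Along the $i$-th arc, push a thin finger out of $C_i$ until its tip lies just inside~$C_{i+2k}$. This makes $C_i$ and $C_{i+2k}$ cross exactly twice and creates no other intersection. We obtain an arrangement of $4k=4g+4$ pseudocircles.

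One can travel from $C_i$ to $C_{i+2k}$ along one side of the $i$-th finger, and return inside the polygon along the circles, because consecutive circles cross. So (ii) applies. If $C_i$ is omitted, where $i\le 2k$, then what remains misses~$\sigma_i$. If $C_{i+2k}$ is omitted, then the $i$-th finger crosses nothing and can be retracted, after which $\sigma_i$ is again missed. By~(i), all proper subfamilies embed in~$S_g$. This completes the proof of both theorems.\qed

\section{Concluding remarks}\label{sec:remarks}

In Theorem~\ref{thm:intersecting} it is not enough to test the subfamilies that contain a prescribed member. To see this, add the unit circle $C_0$ to the second example of Section~\ref{sec:tight}, with $\rho$ generic. It crosses every $C_i$ twice, so we have an arrangement of $4g+5$ pseudocircles. By~(ii) it does not embed in $S_g$, and by~(i) all its proper subfamilies containing $C_0$ do. This also shows that Theorem~\ref{thm:graphs}, in which $G_0$ is prescribed, is already tight for arrangements of pseudocircles.

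Homology modulo~$2$, which is used in~\cite{cmrs}, would suffice for our proof of Theorem~\ref{thm:graphs}. The signs matter in Lemma~\ref{lem:five}, where we pass from $f=-f$ to $f=0$. That lemma is akin to the known fact that every integral $2$-cycle of $K_5$ is symmetric, so that no nonzero one is skew-symmetric; see van der Holst, Norine, and Thomas~\cite{hnt}.

\end{document}
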